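\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,microtype}
\usepackage[top=3.5cm,bottom=3cm,left=3.3cm,right=3.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\D}{\mathbf{D}}
\newcommand{\Dc}{\mathbf{D}^{b}_{\operatorname{coh}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sU}{\mathsf{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
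\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definitionintro}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Admissible subcategories without generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semiorthogonal decomposition, admissible subcategories, compact complex manifolds, t-structures}
\subjclass[2020]{14F08 (primary), 18G80, 32J15, 32M10}

\begin{document}

\begin{abstract}
We study semiorthogonal decompositions on arbitrary compact complex manifolds, where generators and representability theorems are unavailable. In every dimension $n\geq3$ we find a rationally connected compact complex manifold whose derived category is indecomposable. For $n\geq 4$ it can be chosen simply connected. Thus the conjecture of Kawatani--Okawa, that indecomposability forces the canonical class to be nef, does not extend to compact complex manifolds. For surfaces the picture is as good as possible: every semiorthogonal component is admissible, and a non-projective surface is indecomposable exactly when it is minimal. We also determine which simply connected compact homogeneous manifolds are indecomposable. The proofs rest on a rigidity theorem for the truncations of a skyscraper sheaf with respect to an arbitrary t-structure.
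\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about semiorthogonal decompositions are which spaces have one, and when their components are admissible. On a smooth projective variety the components are always admissible, and existence is expected to be governed by the minimal model program. In particular, Kawatani and Okawa conjecture that a smooth projective variety with indecomposable derived category has nef canonical class \cite[Conjecture 1.1]{KO}. This is known up to dimension four \cite{WZ}.

Recent work carries the theory to wider classes of spaces. For proper schemes, \cite{Bondarko,KS} produce new decompositions by means of representability theorems. In \cite{MR} these theorems are replaced by metric techniques, so that properness can be dropped. The price is an admissibility hypothesis, and the metrics in the applications are still built from a compact generator. Neither tool is available on a general compact complex manifold $X$. Representability already fails for non-algebraic K3 surfaces \cite[\S5]{BVdB}, and the dg enhancement of $\Dc(X)$ is smooth and proper only if $X$ is an algebraic space \cite{TV}. In this work we take up both questions in this setting.

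We begin with the geometric results. Call $\Dc(X)$ \emph{indecomposable} if one component of every semiorthogonal decomposition $\langle\sA,\sB\rangle$ is zero. A rationally connected projective manifold of positive dimension never has this property, as its structure sheaf is exceptional.

\begin{theoremintro}[Theorem \ref{thm:counter}]\label{A}
For every $n\geq 3$ there is a compact complex manifold $X$ of dimension $n$ such that
\begin{itemize}
\item two general points of $X$ lie on a rational curve $C$ with $K_X\cdot C<0$, and
\item $\Dc(X)$ is indecomposable.
\end{itemize}
If $n\geq4$, then $X$ can be chosen simply connected.
\end{theoremintro}

These manifolds come out of the following classification. It covers all simply connected compact homogeneous complex manifolds, since each of those is a principal torus bundle over a flag variety \cite{Wang}.

\begin{theoremintro}[Theorem \ref{thm:homogeneous}]\label{B}
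Let $X\to G/P$ be a holomorphic principal bundle over a flag variety, whose structure group is a compact complex torus. Then $\Dc(X)$ is indecomposable if and only if the bundle is nontrivial over every Schubert curve.
\end{theoremintro}

The bound $n\geq3$ in Theorem \ref{A} is sharp, and for surfaces both questions have a complete answer.

\begin{theoremintro}[Theorems \ref{thm:surfaces} \& \ref{thm:admissible}]\label{C}
Let $X$ be a compact complex surface. The components of every semiorthogonal decomposition $\langle\sA,\sB\rangle$ of $\Dc(X)$ are admissible, and indecomposability is decided as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\upshape
\begin{tabular}{||l|c||}
\hline
\textbf{Surface} & \textbf{Indecomposable?}\\
\hline\hline
$K_X\cdot C<0$ for some curve $C$ & no\\
\hline
$H^1(X,\OO_X)=H^2(X,\OO_X)=0$ & no\\
\hline
all other surfaces & yes\\
\hline
\end{tabular}
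\end{center}
In particular, if $X$ is not projective, then $\Dc(X)$ is indecomposable if and only if $X$ is minimal.
\end{theoremintro}

For non-projective $X$ we also identify all decompositions with those supported on the exceptional curves of a blow-up of $\PP^2$. The proof does not use the classification of surfaces of class VII.

These theorems follow from the general results of \S\ref{sec:main}, which concern the following sets.

\begin{definitionintro}
Let $\sU$ be the aisle of a t-structure on $\Dc(X)$, for instance the component $\sB$ of a decomposition $\langle\sA,\sB\rangle$. For $x\in X$, let $B_x\to\OO_x\to A_x\to\Sigma B_x$ be the truncation triangle of the skyscraper sheaf at $x$. The \emph{truncation locus} of $x$ is $Z_x=\{x\}\cup\supp B_x$.
\end{definitionintro}

\begin{theoremintro}[Theorems \ref{thm:rigidity} \& \ref{thm:criterion}]\label{D}
Let $X$ be a compact complex manifold, and $\sU$ any aisle in $\Dc(X)$.
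\begin{enumerate}[label=(\roman*)]
\item We have $B_x\otimes L\cong B_x$ for every line bundle $L$ which is defined near $Z_x$ and is topologically trivial on $Z_x$.
\item The locus $Z_x$ is preserved by every connected complex Lie group acting holomorphically on $X$ and fixing $x$.
\item Suppose that $\sU=\sB$ for a decomposition $\langle\sA,\sB\rangle$. If the canonical class in $H^2(Z_x,\ZZ)$ is the class of an effective divisor which is defined near $Z_x$ and misses $x$, then $\OO_x$ lies in $\sA$ or in $\sB$.
\end{enumerate}
\end{theoremintro}

As a further application, skyscraper sheaves lie in a shift of the heart of \emph{every} bounded t-structure on a primary Hopf manifold, or on a manifold finite over a torus; see Corollary \ref{cor:tstructures}.

Let us finish by comparing with earlier work, to which our arguments owe a good deal. For projective varieties, Kawatani and Okawa \cite{KO} proved that decompositions are invariant under $\Pic^0$, and showed how a canonical section splits the triangle of a point. Lin \cite{Lin} combined the two ideas. Pirozhkov \cite{PirCurves,PirSupport} applied $\Pic^0$-invariance on thickenings of the support to the projections of points. The determinant argument in Corollary \ref{cor:H1} is borrowed from him, and Corollaries \ref{cor:H1}(iii) and \ref{cor:curves} are analytic counterparts of his theorems. The projective cases of Theorem \ref{C} are known: see \cite{BK} for admissibility, and \cite{KO,Okawa,PirCurves} for indecomposability. Fu, Li and Zhao \cite{FLZ} proved that points are stable for numerical stability conditions on projective varieties with finite Albanese map.

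The invariance of a whole subcategory is proved in \cite{KO} by testing on a generator. Our observation is that the invariance of the single triangle of $\OO_x$ needs no generator. It holds for all aisles, for locally defined line bundles, and for automorphisms fixing $x$. Theorem \ref{A} comes from playing the line bundles against the automorphisms.

We do not settle the conjecture of Kawatani--Okawa for projective varieties, since the manifolds of Theorem \ref{A} are not K\"ahler. We also do not know whether semiorthogonal components are always admissible on compact complex manifolds of dimension at least three.

\section{Background and notation}

The shift functor is denoted by $\Sigma$. Compact complex manifolds are assumed connected, and a surface is a manifold of dimension two. For a complex manifold $W$ we abbreviate $\Dc(W)$ to $\D(W)$. This is the derived category of $\OO_W$-modules with bounded coherent cohomology. All its objects are perfect, and $F^\vee$ denotes the derived dual of $F$. We write $\D_Z(W)$ for the full subcategory of objects supported in a closed subset $Z$.

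\subsection*{Aisles and admissible subcategories}

\begin{definition}
Let $\mathsf{T}$ be a triangulated category.
\begin{itemize}
\item A strictly full subcategory $\sU$ is an \emph{aisle} if $\Sigma\sU\subseteq\sU$ and every object $F$ fits in a \emph{truncation triangle} $B\to F\to A\to\Sigma B$ with $B\in\sU$ and $A\in\sU^\perp$.
\item A \emph{semiorthogonal decomposition} $\langle\sA,\sB\rangle$ consists of an aisle $\sB$ with $\Sigma\sB=\sB$, and its orthogonal $\sA=\sB^\perp$. In this situation $\sB$ is called \emph{right admissible} and $\sA$ \emph{left admissible}.
\item A subcategory is \emph{admissible} if it is both left and right admissible.
\end{itemize}
\end{definition}

Aisles are closed under summands. In a truncation triangle we have $\Hom(B,\Sigma^iA)=0$ for $i\leq0$, and $\Hom(B',B)\to\Hom(B',F)$ is bijective for all $B'\in\sU$.

\subsection*{Coherent complexes on complex manifolds}

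Let $X$ be a compact complex manifold of dimension $n$. We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $Z\subseteq X$ be a closed analytic subset with an open neighbourhood $W$. Restriction is an equivalence $\D_Z(X)\simeq\D_Z(W)$, inverse to extension by zero. If $F$ or $G$ is supported in $Z$, then $\Hom_X(F,G)=\Hom_W(F|_W,G|_W)$. Every object is a direct sum of pieces indexed by the connected components of its support.
\item\label{F2} A point $x$ lies in $\supp F$ if and only if $\Hom(F,\Sigma^i\OO_x)\neq0$ for some $i$, if and only if $\Hom(\OO_x,\Sigma^iF)\ne0$ for some $i$.
\item\label{F3} Serre duality holds: $\Hom(F,G)^*\cong\Hom(G,\Sigma^nF\otimes\omega_X)$; see \cite{RR} and \cite[\S5]{BVdB}.
\item\label{F4} If $Z$ is closed and $R$ is a constant sheaf, then $H^i(Z,R)=\varinjlim H^i(W,R)$, where $W$ runs over the open neighbourhoods of $Z$.
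\end{enumerate}

We also need two well known lemmas.

\begin{lemma}\label{lem:semicontinuity}
Let $W$ be a complex manifold, and suppose that the support of $\mathcal K\in\D(W\times\CC)$ is proper over $\CC$. Let $\mathcal K_t$ be the derived restriction to $W\times\{t\}$. Then the set of $t$ with $\mathbb H^0(W,\mathcal K_t)=0$ is open.
\end{lemma}
\begin{proof}
Let $z\colon W\times\CC\to\CC$ be the projection. By Grauert's theorem, $Rz_*\mathcal K$ has bounded coherent cohomology, so it is locally a bounded complex of finite free modules. Its derived fibre at $t$ is $R\Gamma(W,\mathcal K_t)$, because both restrictions are computed by the cone of $z-t$. The claim follows from the semicontinuity of the rank of a matrix.
\end{proof}

\begin{lemma}\label{lem:real}
Let $Y$ be a compact complex manifold. Then $H^1(Y,\RR)\to H^1(Y,\OO_Y)$ is injective. A holomorphic map from $Y$ to a complex torus which is zero on $H^1(-,\RR)$ is constant.
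\end{lemma}
\begin{proof}
Let $a$ be a closed real $1$-form with $a^{0,1}=\bar\partial u$. Then $a=\bar\partial u+\partial\bar u$, and $da=0$ gives $\partial\bar\partial(u-\bar u)=0$. By the maximum principle $u-\bar u$ is constant, so $a=du$ is exact. A map as in the second claim is trivial on fundamental groups. It therefore lifts to a vector space, and is constant.
\end{proof}

\section{Main results}\label{sec:main}

\begin{notation}
In this section $X$ is a compact complex manifold of dimension $n$, and $\sU$ is an aisle in $\D(X)$. For $x\in X$ we write
\[
B_x\longrightarrow\OO_x\longrightarrow A_x\xrightarrow{\ \delta\ }\Sigma B_x
\]
for the truncation triangle, and set $Z_x=\{x\}\cup\supp B_x=\{x\}\cup\supp A_x$. This is a compact analytic set, which we give its reduced structure. When a decomposition $\langle\sA,\sB\rangle$ is given, we take $\sU=\sB$.
\end{notation}

\begin{lemma}\label{lem:point}
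If $B_x\neq0$, then $\supp B_x$ is connected and contains $x$. In particular, $Z_x$ is connected. If $Z_x=\{x\}$, then $\OO_x$ lies in $\sU$ or in $\sU^\perp$.
\end{lemma}
\begin{proof}
Let $B'$ be a summand of $B_x$ whose support misses $x$. Then $\Hom(B',B_x)=\Hom(B',\OO_x)=0$, so $B'=0$. By \ref{F1}, this proves the first two claims.

Suppose that $Z_x=\{x\}$ and that $A_x$ and $B_x$ are both nonzero. Let $b$ be the top degree in which $B_x$ has cohomology, and $a$ the bottom degree in which $A_x$ does. The sheaves $\mathcal H^b(B_x)$ and $\mathcal H^a(A_x)$ have finite length and are supported at $x$. So there is a nonzero map from the first to the second, and it gives a nonzero morphism $B_x\to\Sigma^{a-b}A_x$. Hence $a>b$. Our triangle is then a truncation triangle for the standard t-structure. This is impossible, since $\OO_x$ is a sheaf and both outer terms are nonzero.
\end{proof}

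The next lemma takes the place of a generator.

\begin{lemma}\label{lem:abstract}
Let $B\to F\to A\to\Sigma B$ be a triangle in a triangulated category, with $\Hom(B,\Sigma^{-1}A)=0$. Let $\{\Phi_t\}_{t\in\CC}$ be exact autoequivalences with $\Phi_s\Phi_t\cong\Phi_{s+t}$ and $\Phi_tF\cong F$ for all $s,t$. If $\Hom(\Phi_tB,A)=0$ for all $t$ near $0$, then $\Phi_tB\cong B$ for all $t\in\CC$.
\end{lemma}
\begin{proof}
Fix a small $t$, and put $B'=\Phi_tB$ and $A'=\Phi_tA$. There is a triangle $B'\to F\to A'\to\Sigma B'$. We have $\Hom(B',A)=0$ and $\Hom(B,A')\cong\Hom(\Phi_{-t}B,A)=0$. So there are morphisms $u\colon B'\to B$ and $v\colon B\to B'$ over $F$. The endomorphism $uv-\mathrm{id}$ of $B$ factors through $\Sigma^{-1}A$, hence is zero. Likewise $vu=\mathrm{id}$, as $\Hom(B',\Sigma^{-1}A')=0$.

Thus $\{t:\Phi_tB\cong B\}$ contains a neighbourhood of $0$. It is a subgroup of $\CC$, so it is all of $\CC$.
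\end{proof}

\begin{theorem}\label{thm:rigidity}
Let $x\in X$.
\begin{enumerate}[label=(\roman*)]
\item Let $L$ be a holomorphic line bundle on a neighbourhood $W$ of $Z_x$, such that $c_1(L)$ restricts to zero in $H^2(Z_x,\ZZ)$. Then $B_x\otimes L\cong B_x$.
\item Let $H$ be a connected complex Lie group acting holomorphically on $X$ and fixing $x$. Then $h^*B_x\cong B_x$, and hence $h(Z_x)=Z_x$, for all $h\in H$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By \ref{F4} we may shrink $W$ so that $c_1(L)=0$ in $H^2(W,\ZZ)$. By the exponential sequence, $L$ then has transition functions $\exp(2\pi i\xi_{jk})$ for a cocycle $(\xi_{jk})$ with values in $\OO_W$. The functions $\exp(2\pi it\xi_{jk})$ define a line bundle $\mathcal L$ on $W\times\CC$. Its restrictions $L_t$ satisfy $L_s\otimes L_t\cong L_{s+t}$ and $L_1\cong L$.

The truncation triangle of $\OO_x$ lies in $\D_{Z_x}(X)\simeq\D_{Z_x}(W)$. The functors $\Phi_t=-\otimes L_t$ act on this category and fix $\OO_x$ up to isomorphism. Let $p\colon W\times\CC\to W$ be the projection, and put
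\[
\mathcal K=p^*(B_x^\vee\otimes A_x)\otimes\mathcal L^{-1}.
\]
This object is supported in $Z_x\times\CC$, and $\mathbb H^0(W,\mathcal K_t)=\Hom(\Phi_tB_x,A_x)$. The group vanishes for $t=0$, hence for $t$ near $0$ by Lemma \ref{lem:semicontinuity}. Now apply Lemma \ref{lem:abstract}.

(ii) As $H$ is generated by one-parameter subgroups, we may assume that $H=\CC$. Let $h,p\colon X\times\CC\to X$ be the action and the projection. The argument above applies with $\Phi_t=h_t^*$ and $\mathcal K=h^*B_x^\vee\otimes p^*A_x$.
\end{proof}

The first part restricts the geometry of $Z_x$.

\begin{corollary}\label{cor:H1}
Let $Y$ be a compact complex manifold, and $g\colon Y\to X$ a holomorphic map with image in $Z_x$.
\begin{enumerate}[label=(\roman*)]
\item For each neighbourhood $W$ of $Z_x$, the map $g^*\colon H^1(W,\OO_W)\to H^1(Y,\OO_Y)$ is zero.
\item The map $g^*\colon H^1(Z_x,\RR)\to H^1(Y,\RR)$ is zero.
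\item Every holomorphic map from $Z_x$ to a complex torus is constant.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $Z_x\neq\{x\}$. By Lemma \ref{lem:point}, the sheaf $\mathcal H=\bigoplus_i\mathcal H^i(B_x)$ then has support $Z_x$. So the underived pullback $g^*\mathcal H$ has generic rank $r\geq1$. The sheaf $M=(\bigwedge^rg^*\mathcal H)^{**}$ is reflexive of rank one, hence a line bundle.

Let $\xi\in H^1(W,\OO_W)$, and let $L_t\in\Pic(W)$ be the exponential of $t\xi$. Theorem \ref{thm:rigidity} gives $\mathcal H\otimes L_t\cong\mathcal H$, and hence $M\otimes g^*L_t^{\otimes r}\cong M$. So all complex multiples of $g^*\xi$ lie in the kernel of $H^1(Y,\OO_Y)\to\Pic(Y)$. This kernel is the image of $H^1(Y,\ZZ)$, which is countable. Therefore $g^*\xi=0$, proving (i).

For (ii), extend a class $a\in H^1(Z_x,\RR)$ to a neighbourhood using \ref{F4}. By (i), the image of $g^*a$ in $H^1(Y,\OO_Y)$ is zero, so $g^*a=0$ by Lemma \ref{lem:real}.

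For (iii), apply (ii) and Lemma \ref{lem:real} to a resolution of each irreducible component of $Z_x$. This shows that the map is constant on every component, and $Z_x$ is connected.
\end{proof}

\begin{corollary}\label{cor:tstructures}
Suppose that the covering of $X$ with group $H_1(X,\ZZ)/\mathrm{torsion}$ contains no compact analytic subset of positive dimension. For example, $X$ could be finite over a torus, or a primary Hopf manifold. Then, for every $x\in X$,
\begin{enumerate}[label=(\roman*)]
\item $\OO_x$ lies in $\sU$ or in $\sU^\perp$, for every aisle $\sU$;
\item $\OO_x$ lies in a shift of the heart of every bounded t-structure;
\item $\OO_x$ is stable for every locally finite stability condition in the sense of \cite{Bridgeland}, whether numerical or not.
\end{enumerate}
\end{corollary}
\begin{proof}
By Corollary \ref{cor:H1}(ii), a resolution of any irreducible component of $Z_x$ lifts to the covering. Its image there is a compact connected analytic set, hence a point. So $Z_x=\{x\}$, and (i) follows from Lemma \ref{lem:point}. Applying (i) to all shifts of an aisle gives (ii).

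For (iii), let $\mathcal P$ be the slicing. Applying (i) to the aisles $\mathcal P(>\psi)$ shows that $\OO_x\in\mathcal P(\phi)$ for some $\phi$. The abelian category $\mathcal P(\phi)$ has finite length, so we can choose a simple subobject $S\subseteq\OO_x$. The iterated extensions of $S$ form a torsion class $\mathcal T$ in $\mathcal P(\phi)$. The extension closure of $\mathcal P(>\phi)$ and $\mathcal T$ is an aisle, for which $B_x$ is the $\mathcal T$-torsion part of $\OO_x$. This is nonzero, so $\OO_x\in\mathcal T$ by (i). We obtain a nonzero composite $\OO_x\twoheadrightarrow S\hookrightarrow\OO_x$. It is invertible, so $\OO_x=S$.
\end{proof}

We now turn to semiorthogonal decompositions, where Serre duality gives more.

\begin{theorem}\label{thm:criterion}
Let $\langle\sA,\sB\rangle$ be a decomposition of $\D(X)$, and let $x\in X$. Suppose that there is an effective divisor $\Delta$, possibly zero, on a neighbourhood of $Z_x$ such that
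\[
x\notin\Delta\qquad\text{and}\qquad c_1(\OO(\Delta))=c_1(\omega_X)\ \text{ in }H^2(Z_x,\ZZ).
\]
Then $\OO_x$ lies in $\sA$ or in $\sB$.
\end{theorem}
\begin{proof}
Theorem \ref{thm:rigidity}, applied to $\OO(\Delta)\otimes\omega_X^{-1}$, gives $B_x(\Delta)\cong B_x\otimes\omega_X$. By \ref{F3},
\[
\Hom(A_x,\Sigma B_x(\Delta))\cong\Hom(B_x,\Sigma^{n-1}A_x)^*=0 .
\]
So the composite of $\delta$ with the natural map $\Sigma B_x\to\Sigma B_x(\Delta)$ is zero. The latter map is an isomorphism on a neighbourhood $W$ of $x$. Hence $\delta|_W=0$, and $\OO_x\cong B_x|_W\oplus A_x|_W$. Thus $x$ is an isolated point of $Z_x$, and we conclude by Lemma \ref{lem:point}.
\end{proof}

\begin{corollary}\label{cor:curves}
Let $\langle\sA,\sB\rangle$ be a decomposition of $\D(X)$, and suppose that $\dim Z_x\leq1$. Assume that $\omega_X\cong M(E)$, where $E$ is an effective divisor missing $x$, and $M$ is a line bundle of nonnegative degree on every irreducible curve in $Z_x$. Then $\OO_x$ lies in $\sA$ or in $\sB$.
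\end{corollary}
\begin{proof}
On each irreducible curve $C\subseteq Z_x$ choose $\deg M|_C$ distinct smooth points of $Z_x$, all different from $x$. Through each chosen point take a small piece of a smooth hypersurface, which meets $Z_x$ transversally at that point and nowhere else. On a small enough neighbourhood of $Z_x$ these pieces form a divisor $\Delta'$.

A class in $H^2(Z_x,\ZZ)$ is determined by its degrees on the irreducible components. So $\OO(\Delta')$ and $M$ have the same class there, and Theorem \ref{thm:criterion} applies to $\Delta=\Delta'+E$.
\end{proof}

Finally, we pass from points to the whole category.

\begin{lemma}\label{lem:partition}
Let $\langle\sA,\sB\rangle$ be a decomposition of $\D(X)$, and $Z\subsetneq X$ a closed analytic subset. If $\OO_x$ lies in $\sA$ or in $\sB$ for each $x\notin Z$, then one of $\sA$ and $\sB$ is contained in $\D_Z(X)$. In particular, if $Z=\emptyset$, then one of them is zero.
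\end{lemma}
\begin{proof}
Write $X\setminus Z=V_\sA\sqcup V_\sB$, according to the component containing $\OO_x$. By \ref{F2}, every object of $\sB$ vanishes at the points of $V_\sA$, and every object of $\sA$ vanishes at the points of $V_\sB$.

Let $B\to\OO_X\to A\to\Sigma B$ be the truncation triangle of $\OO_X$. The supports of $A$ and $B$ cover $X$, so $V_\sA=(\supp A)\setminus Z$ and $V_\sB=(\supp B)\setminus Z$. Both sets are thus closed in the connected space $X\setminus Z$, and one of them is all of it.
\end{proof}

\section{Examples from homogeneous geometry}

Let $G$ be a simply connected semisimple complex group, with a Borel subgroup and a parabolic subgroup $P$ containing it. Put $Q=G/P$, and let $J$ be the set of simple roots which are not roots of the Levi factor of $P$. The Schubert curves $\ell_\alpha$, for $\alpha\in J$, form a basis of $H_2(Q,\ZZ)$.

Let $T=V/\Lambda$ be a compact complex torus. Since $H^1(Q,\OO_Q)=H^2(Q,\OO_Q)=0$, the sequence $0\to\Lambda\to V\to T\to0$ shows that holomorphic principal $T$-bundles $\pi\colon X\to Q$ are classified by their characteristic classes
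\[
c\in H^2(Q,\Lambda)=\Hom(H_2(Q,\ZZ),\Lambda).
\]
For the same reason, the bundle is trivial over $\ell_\alpha$ if and only if $c(\ell_\alpha)=0$.

All these bundles are homogeneous. Indeed, $P/[P,P]$ is an algebraic torus with fundamental group $H_2(Q,\ZZ)$. The $\CC$-linear extension of $c$ therefore defines a homomorphism $P\to T$, and with the appropriate sign $X\cong G\times^PT$. Thus $G\times T$ acts transitively on $X$. The stabiliser of a point over the base point of $Q$ projects isomorphically onto $P$, so it is connected.

\begin{notation}
Put $I=\{\alpha\in J:c(\ell_\alpha)=0\}$, and let $P_I\supseteq P$ be the parabolic subgroup obtained by adding $I$ to the simple roots of the Levi factor. The class $c$ is pulled back from $G/P_I$. So $X=X_I\times_{G/P_I}Q$ for a principal $T$-bundle $X_I\to G/P_I$. We denote by
\[
f\colon X\longrightarrow X_I
\]
the projection. It is a $(G\times T)$-equivariant fibre bundle, whose fibre is the flag variety $P_I/P$.
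\end{notation}

\begin{proposition}\label{prop:fibre}
For every aisle in $\D(X)$ and every $x\in X$, the locus $Z_x$ is contained in the fibre of $f$ through $x$.
\end{proposition}
\begin{proof}
After moving the aisle by an element of $G$, we may assume that $\pi(x)$ is the base point of $Q$.

We first show that $Z_x$ meets each fibre of $\pi$ in a finite set. Translations act trivially on $H^1(T,\OO_T)$, so $R^1\pi_*\OO_X=H^1(T,\OO_T)\otimes\OO_Q$. As $H^2(Q,\OO_Q)=0$, the Leray spectral sequence shows that the restriction
\[
H^1(X,\OO_X)\longrightarrow H^1(T,\OO_T)
\]
to any fibre is surjective. Let $g\colon Y\to T$ be a resolution of an irreducible component of the intersection of $Z_x$ with a fibre. By Corollary \ref{cor:H1}(i), $g^*$ vanishes on $H^1(T,\OO_T)$. By Lemma \ref{lem:real}, it vanishes on $H^1(T,\RR)$, and $g$ is constant. This proves the finiteness.

Next, suppose that $\ell_\alpha\subseteq\pi(Z_x)$. By the previous paragraph, $Z_x$ contains an irreducible curve mapping onto $\ell_\alpha$, with some degree $d>0$. The pullback of the bundle to the normalisation of this curve has a section, so $d\cdot c(\ell_\alpha)=0$. Since $\Lambda$ is torsion free, $\alpha\in I$.

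By Theorem \ref{thm:rigidity}(ii), the closed subvariety $\pi(Z_x)$ is $P$-stable. It is therefore a union of Schubert varieties $Q_w$, where we take each $w$ minimal in its coset. If the reflection in $\alpha\in J$ occurs in a reduced word for $w$, then $\ell_\alpha\subseteq Q_w$, and so $\alpha\in I$. Hence $w$ lies in the Weyl group of $P_I$. This gives $\pi(Z_x)\subseteq P_I/P$.

Finally, $\pi^{-1}(P_I/P)\cong (P_I/P)\times T$, and $f$ is the second projection on this subset. By Corollary \ref{cor:H1}(iii), it is constant on $Z_x$.
\end{proof}

\begin{theorem}\label{thm:homogeneous}
The category $\D(X)$ is indecomposable if and only if $c(\ell_\alpha)\neq0$ for all $\alpha\in J$.
\end{theorem}
\begin{proof}
If $I=\emptyset$, then $f$ is the identity, and $Z_x=\{x\}$ for all $x$ by Proposition \ref{prop:fibre}. Lemmas \ref{lem:point} and \ref{lem:partition} show that $\D(X)$ is indecomposable.

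If $I\neq\emptyset$, the fibres of $f$ are flag varieties of positive dimension, and $Rf_*\OO_X=\OO_{X_I}$. So $f^*\colon\D(X_I)\to\D(X)$ is fully faithful with right adjoint $Rf_*$. Its essential image is right admissible and nonzero, and contains no skyscraper sheaf.
\end{proof}

\begin{example}
A Calabi--Eckmann manifold $S^{2a+1}\times S^{2b+1}$, with $a,b\geq1$, is a principal elliptic bundle over $\PP^a\times\PP^b$ for which $c$ is an isomorphism. Its derived category is therefore indecomposable.
\end{example}

A rational curve in $Q$ lifts to $X$ as soon as $c$ vanishes on its class. This can happen in the interior of the cone of curves without happening on any extremal ray, which leads to the following result.

\begin{theorem}\label{thm:counter}
For every $n\geq3$ there is a compact homogeneous complex manifold $X$ of dimension $n$ such that $\D(X)$ is indecomposable, and two general points of $X$ lie on a rational curve $C$ with $K_X\cdot C<0$. If $n\geq4$, then $X$ can be chosen simply connected.
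\end{theorem}
\begin{proof}
Let $V_1,\dots,V_r$ be vector spaces of dimension at least two, and set
\[
\Omega=\{[v_1:\dots:v_r]\in\PP(V_1\oplus\dots\oplus V_r): v_i\neq0\text{ for all }i\}.
\]
This is a principal bundle over $Q=\prod_i\PP(V_i)$ with structure group $S=(\CC^*)^r/\CC^*$. We have $\pi_1(S)=\ZZ^r/\ZZ(1,\dots,1)$. Up to sign, the characteristic class takes a line $\ell_i\subseteq\PP(V_i)$ to the class $e_i$ of the $i$-th basis vector.

Let $\rho\colon S\to T$ be a surjective holomorphic homomorphism to an elliptic curve, such that $\rho_*(e_i)\neq0$ for all $i$. Put $X=\Omega\times^ST=\Omega/\ker\rho$. By Theorem \ref{thm:homogeneous}, $\D(X)$ is indecomposable.

The complement of $\Omega$ in projective space has codimension at least two. So the line through two general points of $\Omega$ lies in $\Omega$. Such a line maps isomorphically onto a line in each $\PP(V_i)$. Its image $C\subseteq X$ is therefore a smooth rational curve. As $\omega_X=\pi^*\omega_Q$, we have
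\[
K_X\cdot C=-\textstyle\sum_i\dim V_i<0 .
\]
Since $\Omega\to X$ is open and surjective, such curves join a dense open set of pairs of points of $X$.

It remains to choose the data. For $n\geq3$, take $r=2$ and $(\dim V_1,\dim V_2)=(2,n-1)$. Then $S=\CC^*$, and $e_1=-e_2$ generates $\pi_1(S)$. We take $\rho\colon\CC^*\to\CC^*/2^{\ZZ}$, which is injective on fundamental groups.

For $n\geq4$, we can instead take $r=3$ with dimensions $(2,2,n-2)$. Then $S\cong\CC^2/\ZZ^2$, and we take
\[
\rho\colon\CC^2/\ZZ^2\longrightarrow\CC/(\ZZ+\ZZ i),\qquad(z_1,z_2)\longmapsto z_1+iz_2 .
\]
This is an isomorphism on fundamental groups, so all $\rho_*(e_j)$ are nonzero, and $\ker\rho\cong\CC$. As $\Omega$ is simply connected and $\ker\rho$ is connected, $X$ is simply connected. In both cases $\dim X=\dim Q+1=n$.
\end{proof}

\begin{remark}
For $n=3$ the manifold is the quotient by $\ZZ$ of the complement of two skew lines in $\PP^3$. It is the twistor space of a conformally flat $S^1\times S^3$, and the curves above include the twistor lines.
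\end{remark}

\section{Applications to compact complex surfaces}

Let $X$ be a compact complex surface. We fix a sequence of point blow-ups $\pi\colon X\to X_0$ with $X_0$ minimal, that is, without $(-1)$-curves. Let $Z\subseteq X$ be its exceptional locus.

We use three classical facts from \cite[Chapters IV and V]{BHPV}. A surface carrying a line bundle of positive self-intersection is projective. So is a surface containing a smooth rational curve of self-intersection zero. So is a surface with $H^1(X,\OO_X)=H^2(X,\OO_X)=0$.

\subsection*{Indecomposability}

\begin{lemma}\label{lem:nef}
If $X$ is not projective, then $K_{X_0}\cdot C\geq0$ for every irreducible curve $C\subseteq X_0$.
\end{lemma}
\begin{proof}
The surface $X_0$ is not projective, so $C^2\leq0$. If $K_{X_0}\cdot C<0$, then by adjunction $C$ is a smooth rational curve with $C^2=0$ or $C^2=-1$. The first case makes $X_0$ projective, and the second contradicts minimality.
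\end{proof}

\begin{proposition}\label{prop:exceptional}
Suppose that $K_{X_0}$ is nonnegative on every curve, and that $H^1(X,\OO_X)$ or $H^2(X,\OO_X)$ is nonzero. Both conditions hold if $X$ is not projective. Then one component of every decomposition $\langle\sA,\sB\rangle$ of $\D(X)$ is contained in $\D_Z(X)$.
\end{proposition}
\begin{proof}
The statement about non-projective surfaces follows from Lemma \ref{lem:nef} and the third fact recalled above.

We claim that $\dim Z_x\leq1$ for all $x\in X$. If $H^1(X,\OO_X)\neq0$, then $Z_x\neq X$, for otherwise Corollary \ref{cor:H1}(i) would apply to the identity of $X$. If $H^2(X,\OO_X)\neq0$, there is an effective canonical divisor $\Delta$. By Theorem \ref{thm:criterion} and Lemma \ref{lem:partition}, one of $\sA$ and $\sB$ is supported on $\Delta$. Hence $Z_x\subseteq\Delta\cup\{x\}$ for all $x$, and the claim is proved.

We have $\omega_X=(\pi^*\omega_{X_0})(E)$ for an effective divisor $E$ supported on $Z$, and $\pi^*\omega_{X_0}$ has nonnegative degree on every curve. By Corollary \ref{cor:curves}, $\OO_x$ lies in $\sA$ or in $\sB$ for every $x\notin Z$. We conclude by Lemma \ref{lem:partition}.
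\end{proof}

\begin{theorem}\label{thm:surfaces}
The category $\D(X)$ is indecomposable if and only if $K_X$ is nonnegative on every curve, and $H^1(X,\OO_X)$ or $H^2(X,\OO_X)$ is nonzero. In particular, if $X$ is not projective, then $\D(X)$ is indecomposable if and only if $X$ is minimal.
\end{theorem}
\begin{proof}
If the two conditions hold, then $X=X_0$ and $Z=\emptyset$. So $\D(X)$ is indecomposable by Proposition \ref{prop:exceptional}.

For the converse, note that $\bigoplus_i\Hom(F,\Sigma^iG)$ is finite dimensional for all $F,G\in\D(X)$. Hence any exceptional object generates an admissible subcategory, which is neither zero nor all of $\D(X)$. If $H^1(X,\OO_X)=H^2(X,\OO_X)=0$, then $\OO_X$ is exceptional. If $X$ contains a $(-1)$-curve $C$, then $\OO_C$ is exceptional.

The remaining case is that $X$ is minimal and $K_X$ is negative on some curve. Then $X$ is projective by Lemma \ref{lem:nef}, so it is $\PP^2$ or a $\PP^1$-bundle over a curve. The plane was treated above, and for a $\PP^1$-bundle the pullback from the base gives a nontrivial decomposition. The last statement follows from Lemma \ref{lem:nef} and the third fact recalled above.
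\end{proof}

\subsection*{Admissibility}

Let $p_1,\dots,p_m\in X_0$ be the points of $\pi(Z)$. Identify disjoint coordinate balls around them with disjoint balls in $\PP^2$, and perform the same blow-ups there. This gives a projective rational surface $\overline X\to\PP^2$. Its exceptional locus has a neighbourhood biholomorphic to a neighbourhood of $Z$ in $X$. We use this and \ref{F1} to identify $\D_Z(X)$ with $\D_Z(\overline X)$.

\begin{lemma}\label{lem:transfer}
A thick subcategory $\sC\subseteq\D_Z(X)$ is right admissible in $\D(X)$ if and only if it is right admissible in $\D(\overline X)$. The same holds for left admissibility.
\end{lemma}
\begin{proof}
Let $W$ be a neighbourhood of $Z$. Call $F\in\D(W)$ \emph{good} if there is a morphism $C\to F$ with $C\in\sC$ whose cone lies in $\sC^\perp$. The good objects form a triangulated subcategory of $\D(W)$. By \ref{F1}, goodness is not affected by shrinking $W$. Consider the condition
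\begin{equation}\tag{$*$}\label{star}
\OO_W\text{ and all objects of }\D_Z(W)\text{ are good.}
\end{equation}
It depends only on an arbitrarily small neighbourhood of $Z$. It holds if $\sC$ is right admissible in $\D(X)$.

Conversely, assume \eqref{star}, and let $F\in\D(X)$. Choose disjoint balls around the $p_j$ on which $R\pi_*F$ is isomorphic to a bounded complex of finite free modules. Let $W_j$ be their preimages, and put $W=\bigsqcup_jW_j$. Since $\sC$ is closed under summands, each summand $\OO_{W_j}$ of $\OO_W$ is good. Hence $(L\pi^*R\pi_*F)|_W$ is good. The cone of $L\pi^*R\pi_*F\to F$ is supported on $Z$, so it is good as well. Thus $F$ is good, and $\sC$ is right admissible in $\D(X)$.

The same argument shows that \eqref{star} is equivalent to right admissibility in $\D(\overline X)$. The statement for left admissibility follows by applying the duality $F\mapsto F^\vee$.
\end{proof}

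\begin{theorem}\label{thm:admissible}
For any compact complex surface $X$, both components of every decomposition $\langle\sA,\sB\rangle$ of $\D(X)$ are admissible. If $X$ is not projective, the decompositions are exactly
\[
\langle\sC^\perp,\sC\rangle\qquad\text{and}\qquad\langle\sC,{}^\perp\sC\rangle,
\]
where $\sC$ runs over the admissible subcategories of $\D(\overline X)$ supported on $Z$, and the orthogonals are taken in $\D(X)$.
\end{theorem}
\begin{proof}
On a smooth projective variety, every left or right admissible subcategory of the bounded derived category is admissible \cite[\S2]{BK}. By GAGA this applies to $\D(\overline X)$, and it settles the case where $X$ is projective.

Suppose that $X$ is not projective. By Proposition \ref{prop:exceptional}, one component $\sC$ of the decomposition lies in $\D_Z(X)$. By Lemma \ref{lem:transfer} it is left or right admissible in $\D(\overline X)$, hence admissible there. Applying the lemma again shows that it is admissible in $\D(X)$. Conversely, by the same lemma every admissible subcategory of $\D(\overline X)$ supported on $Z$ is admissible in $\D(X)$. This gives the list of decompositions.

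It remains to treat the other component. By \ref{F3},
\[
\sC^\perp={}^\perp(\sC\otimes\omega_X)\qquad\text{and}\qquad{}^\perp\sC=(\sC\otimes\omega_X^{-1})^\perp .
\]
So each of $\sC^\perp$ and ${}^\perp\sC$ is both a left orthogonal and a right orthogonal of an admissible subcategory. Hence both are admissible.
\end{proof}

\end{document}
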